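\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle\nabla #1,\nabla #2\rangle}

\begin{document}

\title[The universal cover of an $\RCD^*(K,N)$-space]{A short proof of the existence of the universal cover of an $\RCD^*(K,N)$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mondino and Wei that every $\RCD^*(K,N)$-space has a universal cover, which is again an $\RCD^*(K,N)$-space. Tangent cones, the splitting theorem and the excess estimate are replaced by a Cauchy--Schwarz inequality for the heat flow. The theory of $\delta$-covers is replaced by the choice of a covering that maximizes an integer. Compact and non-compact spaces are treated together.
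\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A lower Ricci bound constrains the fundamental group of a manifold through the geometry of its universal cover. For a singular space the first question is whether such a cover exists. It may fail to exist when ever shorter loops, accumulating at a point, can be unwrapped by coverings, as in the Hawaiian earring.

\subsection{Universal covers under lower Ricci bounds}
Sormani and Wei \cite{SW1,SW2} excluded this behavior for Ricci limit spaces, and Mondino and Wei \cite{MW} excluded it for all $\RCD^*(K,N)$-spaces. Wang \cite{Wa} later proved that these spaces are semi-locally simply connected, taking the main stabilization result of \cite{MW} as his starting point. Recent work still relies on \cite{MW} (see for instance \cite{BD}), and we know of no other proof.

The argument of \cite{MW} has a geometric and a topological part. The first shows that short loops at a regular point cannot be unwrapped. It uses the Abresch--Gromoll inequality \cite{GM,MN} and the structure theory of Mondino--Naber \cite{MN}, which in turn rests on the splitting theorem \cite{Gi13}. The second shows that the $\delta$-covers stabilize, or in the non-compact case the relative $\delta$-covers of balls, and then applies the criteria of \cite{SW1,SW2}.

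\subsection{Main results}
We give a direct proof of the following statement, which is \cite[Theorem 1.1]{MW}.

\begin{theorem}\label{thm:main}
Let $K\in\R$ and $N\in(1,\infty)$. Every $\RCD^*(K,N)$-space $(X,\sfd,\mm)$ has a universal cover. With the lifted distance and measure, this cover is an $\RCD^*(K,N)$-space.
\end{theorem}

Besides the local-to-global property, we use only basic analysis on $X$ and on its coverings: volume comparison, the Poincar\'e inequality, two standard estimates for the heat flow, and Cheeger's theorem that the space of gradients is finite dimensional. None of these depends on the splitting theorem or on the structure theory.

The idea is visible in $\R^n$. There the reverse Poincar\'e inequality
\[
2t|\nabla P_tf|^2\le P_t(f^2)-(P_tf)^2
\]
is an equality for linear $f$. Polarizing it at such an $f$ gives, for the heat kernel centered at $a$,
\[
2t\,\ip{\log p_t(\cdot,a)}{f}=f(a)-f .
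\]
The right-hand side depends on $a$ only through $f(a)$. On $X$, the spectral theorem shows that functions in the domain of the Laplacian almost attain equality for small $t$. Their lifts to a covering still span all gradients, and they take equal values at two points $a,b$ of one fiber. If $a$ and $b$ are very close, the heat kernels centered at $a$ and at $b$ therefore have almost the same logarithmic gradient. This is impossible, since each concentrates around its own center.

The result is a lower bound, independent of the covering, for the distance between the points of one fiber (Theorem~\ref{thm:gap}). Volume comparison then bounds the number of these points in a ball, and a covering that maximizes this number cannot be unwrapped further on half of that ball.

The plan of treating one good point and then reaching all others by packing is due to Sormani and Wei, and is also the plan of \cite{MW}. Linearizing an inequality at a function that saturates it is a central device in \cite{Gi13}; the instance used here is a form of the Cram\'er--Rao inequality. For Ricci flows, Chow and Koirala \cite{CK} derive almost splitting from near-extremality of the Fisher metric of the heat kernel, a closely related mechanism. What we believe to be new is its use on coverings, together with the extremal argument of Section~\ref{sec:cover}.

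Section~\ref{sec:prelim} lists the results we quote and lifts the heat flow to coverings. Section~\ref{sec:gap} proves the separation of the fibers, and Section~\ref{sec:cover} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

As in \cite{MW}, an $\RCD^*(K,N)$-space is an infinitesimally Hilbertian $\CD^*(K,N)$-space whose measure has full support. It is proper and geodesic. We assume that $X$ is not a point, and write $B_r(y)$ for open balls.

\subsection{Covering spaces}
All coverings are connected. A covering of $X$ is \emph{universal} if it has a continuous map over $X$ to every covering of $X$. A covering is \emph{normal} if its deck group, which always acts freely, is transitive on each fiber. Since $X$ is connected and locally path connected, the following facts hold \cite[Chapter 2, \S\S4--6]{Sp}.
\begin{itemize}
\item[(T1)] A continuous map $Z\to Y$ over $X$ between two coverings is a covering map. It is normal if $Z\to X$ is normal.
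\item[(T2)] For each open cover $\cU$ of $X$ there is a normal covering $X_\cU$ with the following property. If $Y$ is a covering in which every lift of every loop contained in a member of $\cU$ is closed, then $X_\cU$ covers $Y$.
\end{itemize}
Taking for $\cU$ a family of evenly covered sets, we see that any two coverings are covered by a common normal one.

\subsection{Analysis on $\RCD^*(K,N)$-spaces}
Lowering $K$ and rescaling the distance do not affect the existence of a universal cover. So we take $K=-1$ everywhere except in Lemma~\ref{lem:RCD}. The letter $C$ denotes positive constants that depend only on $N$.

We write $|\nabla w|$ for the minimal weak upper gradient and $\ip{w}{w'}$ for the associated bilinear form. Both are local objects and obey the usual calculus rules \cite{Gi15}. The heat semigroup $P_t=e^{t\Delta}$ has a symmetric kernel $p_t$, through which it acts on bounded functions, and $P_t1=1$ \cite[Section 2]{JLZ}. We quote five facts.

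\smallskip\noindent
\emph{Volume comparison} \cite[Theorem 6.2]{BS}. For $0<r\le R$,
\begin{equation}\label{eq:BG}
\mm(B_R(y))\le Ce^{CR}(R/r)^C\,\mm(B_r(y)).
\end{equation}
In particular, Lebesgue's density theorem holds.

\smallskip\noindent
\emph{Poincar\'e inequality} (\cite{Ra}; see \cite[Section 2]{JLZ} for this form). If $B$ is a ball of radius $r\le1$ and $w$ is locally Lipschitz with mean $w_B$ on $B$, then
\begin{equation}\label{eq:PI}
\int_B|w-w_B|^2\dd\mm\le Cr^2\int_B|\nabla w|^2\dd\mm .
\end{equation}

\smallskip\noindent
\emph{Gaussian bounds} \cite[Theorem 1.2]{JLZ}. For $0<t\le1$,
\begin{equation}\label{eq:Gauss}
C^{-1}e^{-\sfd(z,y)^2/(3t)}\le \mm(B_{\sqrt t}(y))\,p_t(z,y)\le Ce^{-\sfd(z,y)^2/(5t)} .
\end{equation}

\smallskip\noindent
\emph{Reverse Poincar\'e inequality} (\cite[Theorem 6.5]{AGS14}, \cite[Corollary 2.3]{AGS15}). For bounded $\phi$ and $t>0$ the function $P_t\phi$ is Lipschitz. Put $c_t=1-e^{-2t}$ and, for bounded $\phi,\psi$,
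\[
Q_t(\phi,\psi)=P_t(\phi\psi)-P_t\phi\,P_t\psi-c_t\ip{P_t\phi}{P_t\psi}.
\]
Then
\begin{equation}\label{eq:Q}
Q_t(\phi,\phi)\ge0\qquad\text{a.e.}
\end{equation}
The references assume $\phi\in L^2$. The general case follows by restricting $\phi$ to large balls and using the lower semicontinuity of $|\nabla\cdot|$. As $Q_t$ is bilinear, \eqref{eq:Q} gives $Q_t(\phi,\psi)^2\le Q_t(\phi,\phi)\,Q_t(\psi,\psi)$ a.e.

\smallskip\noindent
\emph{Finite dimensionality} (\cite[Theorem 4.38]{Ch}; see \cite[Section 2.5]{Gi18} for this form). By \eqref{eq:BG} and \eqref{eq:PI}, almost all of $X$ is covered by countably many Borel sets, on each of which the gradients of finitely many Lipschitz functions $h_1,\dots,h_n$ form a basis for all gradients. Choose a bounded subset $E_0$ of one of them, with $\mm(E_0)>0$, on which the inverse of the matrix $(\ip{h_i}{h_j})$ is bounded. Then there is $\Lambda>0$ such that every locally Lipschitz $w$ satisfies
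\begin{equation}\label{eq:basis}
|\nabla w|\le\Lambda\sum_{i=1}^n|\ip{w}{h_i}|\qquad\text{a.e. on }E_0 .
\end{equation}
After a cut-off, we may assume that the $h_i$ have compact support.

\subsection{Lifting the space and its heat flow}
Let $\pi:Y\to X$ be a covering. We give $Y$ the length distance, again denoted by $\sfd$, for which $\pi$ preserves the length of curves, and the measure
\[
\mm_Y(A)=\int_X\#\big(A\cap\pi^{-1}(y)\big)\dd\mm(y).
\]
Then $\pi$ is a local isomorphism of metric measure spaces, and deck transformations are isomorphisms. The space $Y$ is complete and locally compact, hence proper and geodesic. By path lifting, $\pi$ maps each ball onto the ball of the same radius about the image of its center. The same is true of maps between coverings.

Suppose that $Y$ is normal, that $a\in\pi^{-1}(x)$, and that distinct points of $\pi^{-1}(x)$ are at distance at least $\ell$. The balls of radius $\ell/2$ about these points are disjoint and have equal measure, so
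\begin{equation}\label{eq:pack}
\#\big(\pi^{-1}(x)\cap B_R(a)\big)\le\frac{\mm_Y(B_{R+\ell/2}(a))}{\mm_Y(B_{\ell/2}(a))}.
\end{equation}

The next two lemmas are standard; the first is also in \cite{MW}.

\begin{lemma}\label{lem:RCD}
For any $K\in\R$, every covering $Y$ of an $\RCD^*(K,N)$-space is an $\RCD^*(K,N)$-space.
\end{lemma}

\begin{proof}
By \cite[Section 3, in particular Theorems 3.14 and 3.17]{EKS}, the $\RCD^*(K,N)$ condition is equivalent to infinitesimal Hilbertianity together with the strong entropic condition $\CD^e(K,N)$. Moreover, a geodesic space satisfies the latter as soon as each point has a neighborhood such that the defining inequality holds along all Wasserstein geodesics with endpoints supported there.

Wasserstein geodesics between measures supported in $B_r(y)\subset Y$ stay in $B_{2r}(y)$, and for small $r$ the map $\pi$ is an isomorphism on $B_{4r}(y)$. So $Y$ inherits the local condition from $X$. Infinitesimal Hilbertianity amounts to the a.e.\ parallelogram rule for $|\nabla\cdot|$ \cite[Section 4.3]{Gi15}, which is local as well.
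\end{proof}

Thus \eqref{eq:BG}--\eqref{eq:Q} hold on all coverings, with the same constants.

\begin{lemma}\label{lem:heat}
If $f\in L^2\cap L^\infty(X)$, then $P^Y_t(f\circ\pi)=(P_tf)\circ\pi$.
\end{lemma}

\begin{proof}
We use the classical weighted energy argument. Fix $a\in Y$, let $h_R=\mathbf 1_{B_R(a)}\,f\circ\pi$, and put $v_t=P_t^Yh_R-(P_tf)\circ\pi$. This function is bounded. Since $\pi$ is a local isomorphism, a partition of unity shows that it solves the heat equation against compactly supported Lipschitz test functions. Testing with $\chi^2v_t$, where $\chi$ is such a function, gives
\[
\frac{\mathrm d}{\mathrm dt}\int\chi^2v_t^2=-2\int\chi^2|\nabla v_t|^2-4\int\chi v_t\ip{v_t}{\chi}\le2\int v_t^2|\nabla\chi|^2 .
\]
By \eqref{eq:BG}, $\omega=e^{-A\sfd(a,\cdot)}$ lies in $L^2(Y)$ for large $A$. Take $\chi=(\omega-\varepsilon)_+$, so that $|\nabla\chi|\le A\omega$, integrate in time and let $\varepsilon\to0$. Gronwall's lemma yields $\int\omega^2v_t^2\le e^{2A^2t}\int\omega^2v_0^2$. As $R\to\infty$, the right-hand side tends to $0$ and $P_t^Yh_R\to P_t^Y(f\circ\pi)$ pointwise.
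\end{proof}

\section{The fibers over a suitable point are uniformly separated}\label{sec:gap}

This section is devoted to the following result.

\begin{theorem}\label{thm:gap}
There are $x\in X$ and $\ell_0>0$ such that, in every normal covering of $X$, distinct points over $x$ are at distance at least $\ell_0$.
\end{theorem}

We first find, on $X$ alone, functions that span all gradients and almost attain equality in \eqref{eq:Q}.

\begin{lemma}\label{lem:good}
There are Lipschitz functions $f_1,\dots,f_n\in L^2\cap L^\infty(X)$, a Borel set $E$ with $\mm(E)>0$, and $k_0\ge1$ with the following property. If $t=4^{-k}$ for an integer $k\ge k_0$ and $w$ is locally Lipschitz, then a.e.\ on $E$
\begin{equation}\label{eq:good}
Q_t(f_i,f_i)\le t^{3/2}\quad(1\le i\le n),\qquad
|\nabla w|\le2\Lambda\sum_{i=1}^n|\ip{w}{P_tf_i}| .
\end{equation}
\end{lemma}

\begin{proof}
Since $P_sh_i\to h_i$ in $W^{1,2}$ as $s\to0$, we can fix $s>0$ so that the functions $f_i=P_sh_i$ satisfy $\sum_i|\nabla(f_i-h_i)|\le1/(4\Lambda)$ on a set $E_1\subset E_0$ of positive measure.

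Let $f$ be one of the $f_i$, and let $\nu$ be its spectral measure for $-\Delta$. All moments of $\nu$ are finite. Using $\int P_t(f^2)=\int f^2$ and the inequalities $1-e^{-r}-re^{-r}\le r^2/2$ and $2t-c_t\le2t^2$, we get
\begin{align*}
\int_XQ_t(f,f)\dd\mm&=\int\big(1-e^{-2t\lambda}-c_t\lambda e^{-2t\lambda}\big)\dd\nu(\lambda)\le2t^2\int(\lambda^2+\lambda)\dd\nu(\lambda),\\
\int_X|\nabla(P_tf-f)|^2\dd\mm&=\int\lambda(1-e^{-t\lambda})^2\dd\nu(\lambda)\le t\int\lambda^2\dd\nu(\lambda).
\end{align*}
For $t=4^{-k}$, let $S_k$ be the set where $Q_t(f_i,f_i)>t^{3/2}$ or $|\nabla(P_tf_i-f_i)|^2>t^{1/2}$ for some $i$. By \eqref{eq:Q} and Markov's inequality, $\mm(S_k)=O(2^{-k})$. So for large $k_0$ the set $E=E_1\setminus\bigcup_{k\ge k_0}S_k$ has positive measure, and on it $\sum_i|\nabla(P_tf_i-h_i)|\le1/(2\Lambda)$ for all $k\ge k_0$. Replacing $h_i$ by $P_tf_i$ in \eqref{eq:basis} therefore costs at most $\frac12|\nabla w|$, which we absorb in the left-hand side.
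\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $x$ be a density point of $E$, and let $L$ be a Lipschitz constant for all the $f_i$. Let $\pi:Y\to X$ be a non-trivial normal covering. Choose distinct $a,b\in\pi^{-1}(x)$ at the least possible distance $\ell$. The minimum is attained because $Y$ is proper and the fiber is closed, discrete and homogeneous.

Let $\theta\in(0,1)$ be a small constant, to be chosen independently of $Y$. We may assume $\ell\le2^{-k_0}$. Then there is $t=4^{-k}$, with $k\ge k_0$, such that
\[
\theta\ell/2<\sqrt t\le\theta\ell .
\]
Note that $c_t\ge t$, since $t\le1/4$. From now on $P_t$ and $Q_t$ refer to $Y$. Put
\[
\phi_a=\mathbf 1_{B_{\sqrt t}(a)},\qquad u_a=P_t\phi_a,
\]
and define $\phi_b,u_b$ in the same way. We estimate from both sides the gradient of
\[
w=t\log(u_a/u_b)\qquad\text{on }B=B_{2\ell}(a).
\]

\smallskip
\textbf{Step 1.} \emph{The gradient of $w$ is large on average.}
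Integrate \eqref{eq:Gauss} over $y\in B_{\sqrt t}(a)$ and use \eqref{eq:BG}. Since $(d+\sqrt t)^2/3\le d^2/2+t$ and $(d-\sqrt t)_+^2/5\ge d^2/6-t$ for $d\ge0$, we obtain
\begin{equation}\label{eq:u}
C^{-1}e^{-\sfd(a,\cdot)^2/(2t)}\le u_a\le Ce^{-\sfd(a,\cdot)^2/(6t)},
\end{equation}
and likewise for $b$. Hence, if $\theta$ is small in terms of $N$,
\[
w\ge-\frac12\Big(\frac\ell4\Big)^2+\frac16\Big(\frac{3\ell}4\Big)^2-Ct\ge\frac{\ell^2}{32}\qquad\text{on }B_{\ell/4}(a).
\]
Symmetrically, $w\le-\ell^2/32$ on $B_{\ell/4}(b)$. Both balls lie in $B$ and have measure at least $\mm_Y(B)/C$, and $|w-w_B|\ge\ell^2/32$ on one of them. By \eqref{eq:PI} there is $c=c(N)>0$ with
\begin{equation}\label{eq:lower}
\frac1{\mm_Y(B)}\int_B|\nabla w|^2\dd\mm_Y\ge c\,\ell^2 .
\end{equation}

\smallskip
\textbf{Step 2.} \emph{The gradient of $w$ is small over $E$.}
By \eqref{eq:u} we have $u_a,u_b\ge\mu$ on $B$, where $\mu=C^{-1}e^{-18/\theta^2}$. Fix $i$ and let $f=f_i\circ\pi-f_i(x)$. This function is bounded and $L$-Lipschitz, and it vanishes at \emph{both} $a$ and $b$.

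By Lemma~\ref{lem:heat} for $f_i$ and $f_i^2$, and by locality, \eqref{eq:good} holds a.e.\ on $\pi^{-1}(E)$ for the lifted functions and for our $w$. Subtracting the constant $f_i(x)$ changes neither inequality. As $Q_t(\phi_a,\phi_a)\le1$, the Cauchy--Schwarz inequality gives
\[
\big|P_t(\phi_af)-u_aP_tf-c_t\ip{u_a}{P_tf}\big|=|Q_t(\phi_a,f)|\le t^{3/4}
\]
a.e.\ on $\pi^{-1}(E)$. Since $f(a)=0$, we have $|P_t(\phi_af)|\le L\sqrt t\,u_a$. Dividing by $u_a$, we get
\[
\big|P_tf+c_t\ip{\log u_a}{P_tf}\big|\le L\sqrt t+t^{3/4}/\mu\qquad\text{a.e. on }B\cap\pi^{-1}(E).
\]
The same holds with $b$ in place of $a$. When we subtract, the term $P_tf$ cancels. Since $t\le c_t$, this leaves $|\ip{w}{P_tf}|\le2(L\sqrt t+t^{3/4}/\mu)$. By the second inequality in \eqref{eq:good},
\begin{equation}\label{eq:upper}
|\nabla w|\le4n\Lambda\big(L\theta+\sqrt\ell/\mu\big)\,\ell\qquad\text{a.e. on }B\cap\pi^{-1}(E).
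\end{equation}

\smallskip
\textbf{Step 3.} \emph{Conclusion.}
By \eqref{eq:Q} we have $|\nabla u_a|,|\nabla u_b|\le t^{-1/2}$, so $|\nabla w|\le2\ell/\mu$ a.e.\ on $B$.

If $g$ is a deck transformation and $y,gy\in B$, then $\sfd(a,ga)<4\ell$. By \eqref{eq:pack} and \eqref{eq:BG}, each point of $X$ thus has at most $C$ preimages in $B$. Since $\pi(B)=B_{2\ell}(x)$, it follows that
\[
\mm_Y\big(B\setminus\pi^{-1}(E)\big)\le C\,\mm\big(B_{2\ell}(x)\setminus E\big),\qquad\mm_Y(B)\ge\mm(B_{2\ell}(x)).
\]
Combining these bounds with \eqref{eq:lower} and \eqref{eq:upper}, we arrive at
\[
c\le(4n\Lambda)^2\Big(L\theta+\frac{\sqrt\ell}{\mu}\Big)^2+\frac C{\mu^2}\,\frac{\mm(B_{2\ell}(x)\setminus E)}{\mm(B_{2\ell}(x))}.
\]
This inequality involves $Y$ only through $\ell$. Fix $\theta$ as in Step 1 and so small that $(4n\Lambda L\theta)^2<c$; this also fixes $\mu$. Because $x$ is a density point of $E$, the inequality fails for all $\ell$ below some $\ell_0\in(0,2^{-k_0})$ that does not depend on $Y$.
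\end{proof}

\section{$\RCD^*(K,N)$-spaces admit a universal cover}\label{sec:cover}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ and $\ell_0$ be as in Theorem~\ref{thm:gap}. Fix $y\in X$ and $R>\sfd(x,y)$. For a normal covering $\pi:Y\to X$ and a point $a\in\pi^{-1}(x)$, consider the integer
\[
\#\big(\pi^{-1}(x)\cap B_{2R}(a)\big).
\]
By \eqref{eq:pack} and \eqref{eq:BG}, it is bounded in terms of $N$, $R$ and $\ell_0$. Choose $(Y,a)$ for which it is largest.

\smallskip
\textbf{Step 1.} \emph{Let $Z$ be a normal covering of $X$ with a map $q:Z\to Y$ over $X$, and let $q(a')=a$. Then $q:B_R(a')\to B_R(a)$ is a homeomorphism.}

The map $q$ sends the points over $x$ in $B_{2R}(a')$ onto the points over $x$ in $B_{2R}(a)$. By maximality it does so injectively. Suppose that $z_1,z_2\in B_R(a')$ have the same image. By (T1), $z_2=gz_1$ for a deck transformation $g$ of $q$. Then $q(ga')=q(a')$ and
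\[
\sfd(a',ga')\le\sfd(a',z_2)+\sfd(gz_1,ga')<2R .
\]
Hence $ga'=a'$, so $g$ is the identity and $z_1=z_2$. Thus $q:B_R(a')\to B_R(a)$ is a bijective local homeomorphism.

\smallskip
\textbf{Step 2.} \emph{Conclusion.}
The point $y$ has a lift in $B_R(a)$, so $\pi$ has a continuous section with values in $B_R(a)$ over some open neighborhood $U_y$ of $y$. By Step 1, every $Z$ as above also has a continuous section over $U_y$. A loop in $U_y$ therefore has a closed lift to $Z$, and by normality all its lifts to $Z$ are closed. Every covering of $X$ is covered by such a $Z$. So all lifts of loops in $U_y$ are closed in \emph{every} covering of $X$.

Now let $\cU=\{U_y:y\in X\}$. By (T2), $X_\cU$ covers every covering of $X$, so it is universal. By Lemma~\ref{lem:RCD}, applied with the original distance and the original $K$, it is an $\RCD^*(K,N)$-space.
\end{proof}

\begin{remark}
If $X$ is compact, all balls of small radius $\delta$ lie in members of $\cU$. The $\delta$-cover is then universal, so we also recover the stabilization of the $\delta$-covers \cite[Theorem 3.1]{MW}. We do not reprove the stabilization of the relative $\delta$-covers of balls, which is the input to \cite{Wa}.
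\end{remark}

\begin{remark}
The two simplifications are independent, since this section uses Section~\ref{sec:gap} only through the statement of Theorem~\ref{thm:gap}. A reader who grants the structure theory and the excess estimate can instead obtain that statement at a regular point, because the proof of \cite[Theorem 3.2]{MW} applies to any normal covering. The argument above then replaces all the remaining steps of the original proof, including the criteria of \cite{SW1,SW2} and the separate treatment of non-compact spaces.
\end{remark}

\end{document}
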